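\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\at}[1]{^{(#1)}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}

\title{Simple Tree Embeddings for Hop-Constrained Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $h$-hop distance between two vertices is the least weight of a path that joins them using at most $h$ edges. These distances violate the triangle inequality. Haeupler, Hershkowitz and Zuzic proved that a random tree still approximates them, provided that it may omit each vertex with probability $\eps$.

\medskip

We give a short, self-contained proof of their theorem. We run the classic tree embedding algorithm of Fakcharoenphol, Rao and Talwar on balls whose hop budget grows with their radius, and we omit a vertex if its center changes at a sampled radius. The analysis consists of one harmonic sum and one telescoping sum. It matches the original hop stretch of $O(\log^2 n/\eps)$, lowers the worst-case distance stretch from $O(\log^2 n/\eps)$ to $O(\log n/\eps)$, and lowers the expected distance stretch from $O(\log n\cdot\log\frac{\log n}{\eps})$ to $O(\log n)$.
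\end{abstract}

\section{Introduction}

Many network design problems are easier on trees than on general graphs. Fakcharoenphol, Rao and Talwar \cite{FRT} (``FRT'') showed that little is lost by passing to a tree: every $n$-point metric is dominated by a random tree metric that stretches each distance by $O(\log n)$ in expectation. Their tree is determined by a random order of the points and a random radius.

When routes must also have few edges, the relevant quantity is the \textbf{$h$-hop distance} $d\at{h}$, and no metric need approximate it well. Haeupler, Hershkowitz and Zuzic \cite{HHZ} overcame this with \textbf{partial tree metrics}, which omit each vertex with probability at most $\eps$. Their main theorem gives a random tree $T$ with
\[
d\at{\beta h}(u,v)\le d_T(u,v)\le \alpha\cdot d\at{h}(u,v)\qquad\text{for all } u,v\in V(T),
\]
where $\alpha,\beta=O(\log^2 n/\eps)$, and with expected distance stretch $O(\log n\cdot\log\frac{\log n}{\eps})$. Their approximation algorithms for hop-constrained network design all rest on this theorem.

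The known constructions of such trees are recursive and more involved than FRT. The authors of \cite{HHZ} report in their conclusion that they saw no way for an FRT-style analysis to improve their bounds. Filtser and Zuzic \cite{FZ} recently noted that no analogue of FRT is known for hop constraints.

\subsection{Our Contributions}

We give such an analogue, and with it a simpler proof of the main theorem of \cite{HHZ}.

\textbf{Results:} We prove \cite[Theorem 1]{HHZ} with the same hop stretch and with smaller worst-case and expected distance stretch (Theorem~\ref{thm:metric} and Table~\ref{tab:results}). Its algorithmic form \cite[Theorem 2]{HHZ}, in which tree edges are mapped to paths of the graph, follows with the same improvements (Theorem~\ref{thm:embed}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Source} & \textbf{Worst-Case Stretch} & \textbf{Expected Stretch} & \textbf{Hop Stretch}\\ \hline
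\cite{HHZ} & $O(\log^2 n/\eps)$ & $O(\log n\cdot\log\frac{\log n}{\eps})$ & $O(\log^2 n/\eps)$\\ \hline
\cite{Fil} & $O(\log n/\eps)$ & not claimed & $O(\log^2 n/\eps)$\\ \hline
\cite{Fil} & $\tilde O(\log n)/\eps$ & not claimed & $\tilde O(\log n)/\eps$\\ \hline
\cite{FZ} & $\tilde O(\log n)/\eps$ & $\tilde O(\log n)$ & $\tilde O(\log n)/\eps$\\ \hline
Theorem~\ref{thm:metric} & $O(\log n/\eps)$ & $O(\log n)$ & $O(\log^2 n/\eps)$\\ \hline
\end{tabular}
\caption{Bounds for exclusion probability $\eps$ and polynomial weights; $\tilde O$ hides powers of $\log\log n$.}
\label{tab:results}
\end{table}

\textbf{Discussion:} The proof in \cite{HHZ} imports the existence of padded decompositions and applies it to a different auxiliary metric at each scale. It derives a four-part decomposition lemma, recurses, and bounds the expectation separately on three ranges of scales. The proof here needs none of these steps and imports no result. Its only probabilistic facts are that a given one of $j$ items comes first in a random order with probability $1/j$, and that a random residue modulo $m$ takes a given value with probability $1/m$. We do not recover the smaller hop stretch of \cite{Fil,FZ}.

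\textbf{Techniques:} Around each vertex we grow a single chain of balls through all scales. Every step allows $h$ more hops, and every $m\approx\ln n/\eps$ steps the radius doubles. The vertex's center, which is the first vertex of its ball in a random order, changes $O(\log n)$ times in expectation along the whole chain. We cluster at every $m$th step and omit the vertices whose center has just changed. A surviving vertex therefore reaches its center with $h$ hops to spare. The FRT analysis of a pair uses the triangle inequality once, and the spare hops pay for that one use.

\section{Related Work}

We describe the closest constructions and the origins of the ideas that we use.

\subsection*{Hop-Constrained Tree Embeddings}

Filtser \cite{Fil} improved the worst-case bounds of \cite{HHZ} by deterministic ball growing followed by a minimax argument. That work does not address the expected stretch. Filtser and Zuzic \cite{FZ} control all three parameters by recursive ball carving, with truncated geometric radii whose distribution depends on the sizes of the balls. Their construction and analysis take about twelve pages. They also give lower bounds in their model: $\Omega(\log n)$ for the expected stretch and $\Omega(\log(\eps n)/\eps)$ for each of the other two parameters.

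Both papers grow the hop budget and the radius of a ball together, and the idea of letting the hop budget accumulate from scale to scale goes back to \cite{Fil}. Our balls are of this kind.

\subsection*{Tree Embeddings from Random Orders}

Clustering by a random order is due to Calinescu, Karloff and Rabani \cite{CKR}, and our hierarchy of clusters is that of \cite{FRT}. The successive centers of a vertex form a least-element list in the sense of Cohen \cite{Coh}; Lemma~\ref{lem:jumps} is the standard bound on the length of such a list. FRT trees are built from these lists in \cite{KKM,BGS}.

Mendel and Naor \cite{MN} obtained worst-case guarantees for metrics by discarding badly padded points. Blelloch, Gu and Sun \cite{BGS} showed that the single order of FRT suffices for this. Rules that keep a point only if it reaches its center with room to spare appear in \cite{LS,NT}. Representing a cluster by one of its own vertices is also standard \cite{KRS,HHZ}.

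What we add is the observation that these ideas need no metric once all scales lie on one chain of hop-constrained balls. This is the content of Lemma~\ref{lem:sep}.

\section{Preliminaries}

We work in the setting of \cite{HHZ}.

\textbf{General:} We write $[m]:=\{1,\dots,m\}$, and $\ind{A}$ for the indicator of an event $A$.

\textbf{Graphs:} Throughout, $G=(V,E,w)$ is a complete undirected graph on $n\ge2$ vertices with weights in $\{1,\dots,L\}$, where $L=\mathrm{poly}(n)$.

\textbf{Hop-Constrained Distances:} For $a\ge0$, let $d\at{a}(u,v)$ be the least weight of a $u$--$v$ path with at most $a$ edges, or $\infty$ if there is none. This is symmetric in $u,v$ and non-increasing in $a$. Concatenating paths gives
\begin{equation}\label{eq:concat}
d\at{a+a'}(u,x)\le d\at{a}(u,v)+d\at{a'}(v,x).
\end{equation}

\textbf{Well-Separated Trees:} A rooted weighted tree is well-separated if the edge weights along each root-to-leaf path are strictly decreasing powers of $2$.\footnote{This is the property that the construction in \cite{HHZ} has and that its analysis uses. The preliminaries there also describe a child edge as having exactly half the weight of its parent edge, which must be read as ``at most half.'' To see why, give weight $1$ to a perfect matching on $n\ge6$ vertices and weight $L>2\alpha_{\mathrm{WC}}$ to all other edges. If $\eps<1/3$, some tree contains two matched pairs, and one of them avoids the root. That pair must be joined by a tree edge of weight at most $\alpha_{\mathrm{WC}}$ whose parent edge has weight at least $L$.} We write $d_T$ for the path metric of a tree $T$.

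\textbf{Partial Tree Metrics:} Fix $h\ge1$. A random weighted tree $T$ with $V(T)\subseteq V$ has
\begin{itemize}
\item \textbf{exclusion probability} $\eps$ if $\Pr[v\notin V(T)]\le\eps$ for all $v\in V$;
\item \textbf{hop stretch} $\beta$ and \textbf{worst-case distance stretch} $\alpha_{\mathrm{WC}}$ if every outcome satisfies
\[
d\at{\beta h}(u,v)\le d_T(u,v)\le\alpha_{\mathrm{WC}}\cdot d\at{h}(u,v)\qquad\text{for all }u,v\in V(T);
\]
\item \textbf{expected distance stretch} $\alpha_{\E}$ if $\E\big[d_T(u,v)\cdot\ind{u,v\in V(T)}\big]\le\alpha_{\E}\cdot d\at{h}(u,v)$ for all $u,v\in V$.
\end{itemize}

\section{Approximating Hop-Constrained Distances}

This section proves our main result.

\begin{theorem}\label{thm:metric}
For every $G$, hop constraint $h\ge1$, root $r\in V$ and $0<\eps<1$, there is a random well-separated tree $T$ rooted at $r$, with $V(T)\subseteq V$, that has exclusion probability $\eps$, expected distance stretch $O(\log n)$, worst-case distance stretch $O(\frac{\log n}{\eps})$ and hop stretch $O(\frac{\log^2 n}{\eps})$.
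\end{theorem}

Section~\ref{sec:centers} defines the centers of a vertex and proves two lemmas about them. Section~\ref{sec:tree} turns the centers into a tree. We fix
\[
\lambda:=2+\ln n,\qquad m:=\lceil\lambda/\eps\rceil,\qquad \ell:=\lceil\log_2L\rceil .
\]

\subsection{Centers and Jumps for Hop-Constrained Distances}\label{sec:centers}

Our radii move from each power of $2$ to the next in $m$ equal steps. That is, $b_0:=1$ and $b_{im+s}:=2^i(1+s/m)$ for integers $i\ge0$ and $s\in[m]$. For $t=im+s$ we have $b_t\le2^{i+1}$ and $b_t-b_{t-1}=2^i/m$, so
\begin{equation}\label{eq:step}
b_t\le 2m\,(b_t-b_{t-1})\qquad\text{for all }t\ge1.
\end{equation}
Let $\pi$ be an order of $V$ that begins with $r$ and is otherwise uniformly random.

\begin{definition}[Balls, Centers and Jumps]
The \textbf{ball} of $v$ at time $t=0,1,2,\dots$ is
\[
B_t(v):=\{x\in V: d\at{th}(v,x)\le b_t\}.
\]
The \textbf{center} $c_t(v)$ is the first vertex of $B_t(v)$ in $\pi$. A time $t$ is a \textbf{jump} of $v$ if $t=0$ or $c_t(v)\ne c_{t-1}(v)$. We write $J(v)$ for the set of jumps of $v$.
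\end{definition}

The balls of a vertex are nested, so it has few jumps.

\begin{lemma}\label{lem:jumps}
Every $v\in V$ satisfies $\E|J(v)|\le\lambda$.
\end{lemma}
\begin{proof}
List $V$ as $x_1,\dots,x_n$, independently of $\pi$, so that every $B_t(v)$ is a prefix of the list. If $x_j$ is ever a center of $v$, then it precedes $x_1,\dots,x_{j-1}$ in $\pi$. For $x_j\ne r$ this has probability at most $1/j$. The center only moves earlier in $\pi$, so distinct jumps give distinct centers. Hence $\E|J(v)|\le1+\sum_{j=1}^n1/j\le\lambda$.
\end{proof}

The next lemma holds for every order $\pi$. It says that, apart from their jumps, two nearby vertices rarely have different centers.

\begin{lemma}\label{lem:sep}
Let $u,v\in V$ and $\delta:=d\at{h}(u,v)$. Let $S(u,v)$ be the set of times $t\notin J(u)\cup J(v)$ with $c_t(u)\ne c_t(v)$. Then
\[
b_t\le2m\delta\ \text{ for each }t\in S(u,v),\qquad\text{and}\qquad\sum_{t\in S(u,v)}b_t\le2m\delta\,\big(|J(u)|+|J(v)|\big).
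\]
\end{lemma}
\begin{proof}
Let $t\in S(u,v)$. By symmetry assume that $x:=c_t(v)$ precedes $c_t(u)$ in $\pi$, so that $x\notin B_t(u)$. Let $\tau$ be the jump at which $x$ became the center of $v$. Then $x\in B_\tau(v)$, and $\tau\le t-1$ because $t$ is not a jump of $v$. Since $th\ge h+\tau h$, inequality \eqref{eq:concat} gives
\[
b_t<d\at{th}(u,x)\le d\at{h}(u,v)+d\at{\tau h}(v,x)\le\delta+b_\tau .
\]
Thus $S(u,v)$ is covered by the intervals $W_\tau:=\{t>\tau: b_t<b_\tau+\delta\}$ with $\tau\in J(u)\cup J(v)$. By \eqref{eq:step} and telescoping, each of them satisfies
\[
\sum_{t\in W_\tau}b_t\le2m\sum_{t\in W_\tau}(b_t-b_{t-1})\le2m\delta .
\]
Both claims follow.
\end{proof}

\subsection{Constructing the Tree and the Proof of Theorem~\ref{thm:metric}}\label{sec:tree}

We now sample one time per scale and group the vertices by their centers at these times.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
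Choose $s\in[m]$ uniformly and independently of $\pi$. The \emph{sampled} times are $t_i:=im+s$ for $i=0,\dots,\ell$. Each fixed time is sampled with probability at most $1/m$, and $2^i<b_{t_i}\le2^{i+1}$.

\textbf{Construction procedure:}
\begin{enumerate}
\item Let $V(T)$ consist of the vertices that have no sampled jump.
\item For $i=0,\dots,\ell$, put $u,v\in V(T)$ in the same \emph{level-$i$ cluster} if they have the same center at each of the times $t_i,\dots,t_\ell$. The \emph{leader} of a cluster is its first vertex in $\pi$.
\item For each $v\in V(T)\setminus\{r\}$, take the lowest level $i$ at which $v$ does not lead its cluster. Make $v$ a child of that cluster's leader, by a \emph{level-$i$ edge} of weight $2^{i+2}$.
\end{enumerate}
We have $r\in V(T)$ because $J(r)=\{0\}$. Since $G$ is complete and $b_{t_\ell}\ge L$, every ball at time $t_\ell$ is $V$. So level $\ell$ has a single cluster, led by $r$, and step 3 is well defined. Parents precede their children in $\pi$, so $T$ is a tree rooted at $r$. The clusters are nested, so a leader at level $i$ also leads at all lower levels, and its own parent edge (if any) has level above $i$. Hence $T$ is well-separated.

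\textbf{Exclusion probability analysis:} A union bound over the jumps of $v$ and Lemma~\ref{lem:jumps} give $\Pr[v\notin V(T)]\le\E|J(v)|/m\le\eps$.

\textbf{Worst-case distance stretch and hop stretch analysis:} The level-$j$ clusters are exactly the components formed by the edges of level at most $j$. Indeed, such an edge stays inside a level-$j$ cluster, and every vertex of the cluster except its leader has such an edge to its parent.

Fix distinct $u,v\in V(T)$, let $\delta:=d\at{h}(u,v)\ge1$, and let $i$ be the lowest level at which they share a cluster. The highest level of an edge on their tree path is then $i$. As levels increase toward the root, the path has at most two edges of each level. Therefore
\begin{equation}\label{eq:tree}
2^{i+2}\le d_T(u,v)<2^{i+4}.
\end{equation}
Let $\beta:=2m(\ell+1)\ge2t_i$. Since $u$ and $v$ have the same center at time $t_i$, applying \eqref{eq:concat} through that center gives
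\[
d\at{\beta h}(u,v)\le2b_{t_i}\le2^{i+2}\le d_T(u,v).
\]
So the hop stretch is $\beta=O(\log^2n/\eps)$.

If $i=0$, then \eqref{eq:tree} gives $d_T(u,v)\le16\delta$. If $i\ge1$, then $u$ and $v$ have different centers at time $t_{i-1}$, which is a jump of neither, and $2^{i+4}<32b_{t_{i-1}}$. Thus
\begin{equation}\label{eq:upper}
d_T(u,v)\le16\delta\qquad\text{or}\qquad d_T(u,v)\le32\,b_t\ \text{ for some sampled }t\in S(u,v).
\end{equation}
By Lemma~\ref{lem:sep}, the worst-case distance stretch is at most $64m=O(\log n/\eps)$.

\textbf{Expected distance stretch analysis:} Fix distinct $u,v\in V$ and let $\delta:=d\at{h}(u,v)$. By \eqref{eq:upper},
\[
d_T(u,v)\cdot\ind{u,v\in V(T)}\le16\delta+32\sum_{t\in S(u,v)}b_t\cdot\ind{t\text{ is sampled}}.
\]
The set $S(u,v)$ depends only on $\pi$. Averaging first over $s$ and then applying Lemmas~\ref{lem:sep} and~\ref{lem:jumps}, we get
\[
\E\big[d_T(u,v)\cdot\ind{u,v\in V(T)}\big]\le16\delta+\frac{32}{m}\cdot2m\delta\cdot2\lambda=(16+128\lambda)\,\delta=O(\log n)\cdot\delta.\qedhere
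\]
\end{proof}

\section{$h$-Hop Partial Tree Embeddings}

The algorithms of \cite{HHZ} carry a solution on the tree back to the graph, so they need a path of $G$ for each tree edge. We supply these paths in the same way as \cite{HHZ}.

\begin{definition}[$h$-Hop Partial Tree Embedding \cite{HHZ}]
A random tree $T$ with hop stretch $\beta$ is an \textbf{$h$-hop partial tree embedding} with hop stretch $\beta$ if each tree edge $e$ comes with a path $T^G_e$ in $G$ between its endpoints such that:
\begin{enumerate}
\item the weight of $T^G_e$ is at most the weight of $e$ in $T$;
\item for all $u,v\in V(T)$, the paths $T_e^G$ along the tree path from $u$ to $v$ have at most $\beta h$ edges in total.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:embed}
Given $G$, $h\ge1$, $r\in V$ and $0<\eps<1$, one can sample in polynomial time a well-separated $h$-hop partial tree embedding rooted at $r$ with exclusion probability $\eps$, expected distance stretch $O(\log n)$, worst-case distance stretch $O(\frac{\log n}{\eps})$ and hop stretch $O(\frac{\log^3n}{\eps})$.
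\end{theorem}
\begin{proof}
Take $T$ and $\beta$ from the proof of Theorem~\ref{thm:metric}. For a tree edge $e=\{u,v\}$, let $T_e^G$ be a lightest $u$--$v$ path with at most $\beta h$ edges. Its weight is $d\at{\beta h}(u,v)\le d_T(u,v)$, as required. Every tree path has at most $2(\ell+1)$ edges, so the embedding has hop stretch $2(\ell+1)\beta=O(\log^3n/\eps)$.

The Bellman--Ford algorithm computes $d\at{a}$, with the corresponding paths, for all integers $a\le n-1$; larger hop budgets give the same distances as $n-1$. The construction needs the centers only at the $O(\log n)$ times $t_i-1$ and $t_i$. It therefore runs in polynomial time.
\end{proof}

\section{Conclusion and Future Work}

One random order and one random offset suffice to approximate hop-constrained distances by partial tree metrics, with the same $O(\log n)$ expected stretch that FRT achieves for metrics.

The hop stretch is the only parameter in our proof that pays for the number of scales, because the hop budget grows along the entire chain. In view of \cite{Fil,FZ}, it is natural to ask whether an equally short argument gives hop stretch $\tilde O(\log n)/\eps$, or even $O(\log n/\eps)$, while keeping both of our distance bounds.

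\begin{thebibliography}{KKM+12}

\bibitem[BGS17]{BGS}
Guy E. Blelloch, Yan Gu, and Yihan Sun.
\newblock Efficient construction of probabilistic tree embeddings.
\newblock In {\em ICALP}, pages 26:1--26:14, 2017. arXiv:1605.04651.

\bibitem[CKR05]{CKR}
Gruia Calinescu, Howard Karloff, and Yuval Rabani.
\newblock Approximation algorithms for the 0-extension problem.
\newblock {\em SIAM Journal on Computing}, 34(2):358--372, 2005.

\bibitem[Coh97]{Coh}
Edith Cohen.
\newblock Size-estimation framework with applications to transitive closure and reachability.
\newblock {\em Journal of Computer and System Sciences}, 55(3):441--453, 1997.

\bibitem[Fil21]{Fil}
Arnold Filtser.
\newblock Hop-constrained metric embeddings and their applications.
\newblock In {\em FOCS}, 2021. arXiv:2106.14969.

\bibitem[FRT04]{FRT}
Jittat Fakcharoenphol, Satish Rao, and Kunal Talwar.
\newblock A tight bound on approximating arbitrary metrics by tree metrics.
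\newblock {\em Journal of Computer and System Sciences}, 69(3):485--497, 2004.

\bibitem[FZ26]{FZ}
Arnold Filtser and Goran Zuzic.
\newblock Trees with benefits: Stochastic hop-constrained Ramsey-type embeddings with logarithmic expected distortion.
\newblock arXiv:2612.11460, 2026.

\bibitem[HHZ21]{HHZ}
Bernhard Haeupler, D~Ellis Hershkowitz, and Goran Zuzic.
\newblock Tree embeddings for hop-constrained network design.
\newblock In {\em STOC}, 2021. arXiv:2011.06112. Theorem numbers refer to the version of November 2020.

\bibitem[KKM+12]{KKM}
Maleq Khan, Fabian Kuhn, Dahlia Malkhi, Gopal Pandurangan, and Kunal Talwar.
\newblock Efficient distributed approximation algorithms via probabilistic tree embeddings.
\newblock {\em Distributed Computing}, 25(3):189--205, 2012.

\bibitem[KRS01]{KRS}
Goran Konjevod, R.~Ravi, and F.~Sibel Salman.
\newblock On approximating planar metrics by tree metrics.
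\newblock {\em Information Processing Letters}, 80(4):213--219, 2001.

\bibitem[LS93]{LS}
Nathan Linial and Michael Saks.
\newblock Low diameter graph decompositions.
\newblock {\em Combinatorica}, 13(4):441--454, 1993.

\bibitem[MN07]{MN}
Manor Mendel and Assaf Naor.
\newblock Ramsey partitions and proximity data structures.
\newblock {\em Journal of the European Mathematical Society}, 9(2):253--275, 2007.

\bibitem[NT12]{NT}
Assaf Naor and Terence Tao.
\newblock Scale-oblivious metric fragmentation and the nonlinear Dvoretzky theorem.
\newblock {\em Israel Journal of Mathematics}, 192:489--504, 2012.

\end{thebibliography}

\end{document}
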